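\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\newcommand{\s}[1]{\textup{\textsf{#1}}}
\newcommand{\im}{\mathbin{\hbox{\tt\char'42}}}
\newcommand{\cat}{{}^\frown}
\newcommand{\res}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\lv}{lv}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Run}{Run}
\DeclareMathOperator{\Col}{Col}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{claim}{Claim}[thm]
\newtheorem{case}{Case}
\newenvironment{claimproof}{\begin{proof}[Proof of claim]}{\end{proof}}

\title{Partition Relations on Ordinals\\with Arbitrarily Large Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
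\maketitle

We show that an ordinal can satisfy partition relations with infinite exponents of any prescribed size. From a supercompact cardinal $\kappa$ and any $\lambda<\kappa$ we build a model of \s{ZF} in which $V_{\lambda+1}$ is unchanged, and so is well-orderable, while $\kappa\rightarrow(\beta)^\alpha_\rho$ holds for all $\alpha\le\beta<\lambda$ and all $\rho<\kappa$. It follows that a theorem of Gardiner and Schilhan on scattered exponents is sharp at every prescribed cardinality.

\section{Introduction}\label{introduction:section}
\subsection{Background and motivation}

Erd\H{o}s and Rado \cite{er} proved that Choice refutes every partition relation on ordinals with an infinite exponent. Which exponents are possible in \s{ZF}? Gardiner and Schilhan \cite{gs} showed that a linear order $L$ can satisfy $L\rightarrow(\tau)^\tau$ for all countable $\tau$, and that for many $\tau$ such an $L$ cannot inject into the power set of an ordinal. The well-orderable scattered types which escape their obstruction are the finite sums of ordinals and reverse ordinals. For those types, Gardiner, Schilhan and Weinert \cite[Theorem 4]{gsw} reduced relations on the lexicographic order ${}^\kappa2$ to relations $\kappa\rightarrow(\alpha)^\alpha$. The question therefore comes back to the ordinals, where permuting the points of the underlying set is not an option.

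The relation $\omega\rightarrow(\omega)^\omega$ holds in Solovay's model \cite{happy}. Determinacy gives $\omega_1\rightarrow(\omega_1)^{\omega_1}$, by a theorem of Martin, and cardinals $\kappa\rightarrow(\kappa)^\kappa$ cofinally below $\Theta$, the least non-zero ordinal which is not a surjective image of the reals \cite{kkmw}. All of these exponents are coded by reals. Far above the continuum, the closest results known to us have exponent $\omega$: Kafkoulis \cite{kafkoulis} and Poveda and Thei \cite{pt} used supercompactness to obtain $\kappa\rightarrow(\omega)^\omega$ for ordinal definable colourings at a strong limit $\kappa$. Our main result removes the restriction on the exponent.

\begin{thm}\label{main:thm}
Let $V\models\s{ZFC}$, let $\kappa$ be supercompact and let $\lambda<\kappa$ be regular and uncountable. Some generic extension of $V$ has an inner model $N\supseteq V$ of \s{ZF} such that $V_{\lambda+1}^N=V_{\lambda+1}$ and, in $N$,
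\[\kappa\rightarrow(\beta)^\alpha_\rho\quad\text{for all }\alpha\le\beta<\lambda\text{ and all }\rho<\kappa.\]
\end{thm}

For example, the reals can be well-orderable while $\kappa\rightarrow(\omega_1)^{\omega_1}$ and $\kappa\rightarrow(\Theta)^\Theta$ hold. The exponent can even be a measurable cardinal of a rank initial segment satisfying \s{ZFC}. The model depends on $\lambda$; we do not know whether one model can serve all exponents at once.

The proof follows the outline of Mathias's argument in \cite{happy}: we add a generic set $H$ whose subsets of full order type are generic in the same way, inside a model which cannot tell them apart. Mathias gets the second property from the L\'evy collapse, which would make our exponents countable. We replace it by an amalgamation theorem, proved in Section \ref{amalgamation:section}, for a class of generic sets of ordinals which add no subsets of $V_\lambda$. That class is set up in Section \ref{runs:section}. The model, and the application to linear orders, are in Section \ref{consistency:section}.

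The raw materials of Section \ref{runs:section} are not new. They are the measure sequences of Magidor \cite{magidor} and Radin \cite{radin}, and the descriptions of generic sequences by tail conditions due to Mathias \cite{prikryseq} and Mitchell \cite{mitchell}.\footnote{The use of Radin forcing to obtain partition relations on $\omega_1$ with countable exponents goes back, we believe, to unpublished work of Woodin.} We prove everything that we need about them.

\subsection{Partition relations}

For a linear order $L$ and an order type $\tau$, let $[L]^\tau$ be the set of subsets of $L$ of type $\tau$. The relation $L\rightarrow(\sigma)^\tau_\rho$ says that each colouring $c:[L]^\tau\to\rho$ is constant on $[H]^\tau$ for some $H\in[L]^\sigma$. Such an $H$ is \emph{homogeneous}. A missing subscript means $\rho=2$. Limit ordinals are non-zero throughout.

\begin{obs}\label{reduction:obs}
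If $\kappa\rightarrow(\gamma)^\gamma_\rho$ for all limit $\gamma<\lambda$, then $\kappa\rightarrow(\beta)^\alpha_\rho$ for all $\alpha\le\beta<\lambda$.
\end{obs}
\begin{proof}
Take an additively indecomposable limit $\gamma\in(\beta,\lambda)$, and give each set of type $\gamma$ the colour of its first $\alpha$ elements. If $H$ is homogeneous for the new colouring, its first $\beta$ elements are homogeneous for the old one.
\end{proof}

\subsection{Definability}

Fix $V$, $\kappa$ and $\lambda$ as in Theorem \ref{main:thm}, and let $K\subseteq\Col(\omega,{<}\kappa)$ be generic. Cardinalities, cofinalities and the sets $V_\eta$ are always computed in $V$. A set in $V[K]$ is \emph{definable} if it is definable there with parameters from $V$, and \emph{definable from $z$} if $z$ is allowed as well. An \emph{object} is a set $z\in V[K]$ with $z\subseteq V_\eta$ for some $\eta<\kappa$. We use two standard consequences of Solovay's analysis \cite{solovay}.

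\begin{fact}\label{solovay:fact}
Every definable subset of $V$ belongs to $V$. For $\eta<\kappa$, every definable set of subsets of $V_\eta$ has an $\infty$-Borel code in $V$: it is built from the sets $\{z:v\in z\}$ by complements and unions, along a well-founded tree in $V$.\footnote{The sets with such codes form a complete Boolean algebra in $V$. Each $z\subseteq V_\eta$ induces a generic filter on it which generates $V[z]$. Since $V[K]$ is a $\Col(\omega,{<}\kappa)$-extension of $V[z]$, membership of $z$ in a definable set is a statement about $V[z]$, and the set is the Boolean value of that statement.}
\end{fact}

By reflection, definable sets have codes in $V$, and any definable property of these codes can be evaluated in $V$. We may therefore count definable sets, and make choices among them, inside $V$. For a definable set $Y$ of objects, write $\|Y\|$ for the number of its definable subsets. Our sets of objects are always bounded in rank below $\kappa$.

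\section{Generic sets of ordinals}\label{runs:section}
\subsection{Coherent embeddings}

Two generic sets cannot be amalgamated if they give some ordinal different cofinalities below $\lambda$. If they give it the same uncountable cofinality, they must also share a club of limit points. We prepare for both difficulties in $V$.

Fix a Laver function $\ell:\kappa\to V_\kappa$ \cite{laver}. Thus each set has the form $j(\ell)(\kappa)$ for supercompactness embeddings $j$ of arbitrarily high degree. The letters $\theta,\nu,\mu$ range over infinite regular cardinals $\le\lambda$. Suppose $\delta\in(\lambda,\kappa]$ is inaccessible and $\ell\im\delta\subseteq V_\delta$. A \emph{$\delta$-list} is a pair $(\theta,\langle W_\nu:\nu<\theta\rangle)$ in which each $W_\nu$ is a normal fine measure on $\mathcal P_\delta(V_{\delta+\omega+1})$ whose ultrapower embedding $j$ satisfies
\[j(\ell\res\delta)(\delta)=(\nu,\langle W_\mu:\mu<\nu\rangle).\]
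Let $\Delta$ be the set of such $\delta<\kappa$ for which $\ell(\delta)$ is a $\delta$-list and $\delta$ is $|V_{\delta+n}|$-strongly compact for every $n<\omega$. Write $\theta(\delta)$ for the first coordinate of this list and $j^\delta_\nu:V\to M^\delta_\nu$ for its ultrapower embeddings.

There is a $\kappa$-list with first coordinate $\lambda$. Indeed, given $\langle W_\mu:\mu<\nu\rangle$, take a sufficiently supercompact $j$ with $j(\ell)(\kappa)=(\nu,\langle W_\mu:\mu<\nu\rangle)$, and let $W_\nu$ be the derived measure on $\mathcal P_\kappa(H)$, where $H=V_{\kappa+\omega+1}$. The factor embedding fixes $H$ and its elements. It hence fixes all subsets of $\mathcal P_\kappa(H)$, and every measure on $\mathcal P_\kappa(H)$ in its domain. So $W_\nu$ is as required. We fix such a list, and use the notation above for $\delta=\kappa$ too.

\begin{obs}\label{coherence:obs}
Let $\delta\in\Delta\cup\{\kappa\}$ and $\nu<\theta(\delta)$. Then $M^\delta_\nu$ contains $V_{\delta+\omega+1}$ and satisfies ``$\delta\in\Delta$ and $\theta(\delta)=\nu$''. For $\mu<\nu$, its version of $j^\delta_\mu$ agrees with the true one on $V_{\delta+1}$.
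\end{obs}
\begin{proof}
Put $H=V_{\delta+\omega+1}$. Since $|H|^{<\delta}=|H|$, the model $M^\delta_\nu$ contains every function from $\mathcal P_\delta(H)$ to $V_\delta$. So it computes the ultrapowers of $V_\delta$ by the $W_\mu$ correctly, and sees that $j^\delta_\nu(\ell)(\delta)$ is a $\delta$-list. The ultrafilters witnessing the required compactness lie in $V_{\delta+\omega}$.
\end{proof}

The ultrafilter \emph{derived from $j^\delta_\nu$ using $r$} is $\{A\subseteq V_\delta:r\in j^\delta_\nu(A)\}$. The \emph{seed} of a $\delta$-complete ultrafilter on $V_\delta$ is the element represented by the identity function in its transitive ultrapower.

\subsection{Systems, guides and runs}

The following notions are defined together in $V$, by recursion on their \emph{height}, written $\hgt$.

\begin{defn}
A \emph{Magidor system} of height $\delta\in\Delta$ and length $\beta$ is a tuple
\[x=(\delta,\beta,\langle D_i:i<\beta\rangle,\langle U_l:l<\beta\text{ limit}\rangle,t).\]
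Here $\beta<\lambda$ is a limit ordinal of cofinality $\theta(\delta)$, the \emph{tag} $t$ is a subset of $V_{\delta+1}$, the $D_i$ and $U_l$ are $\delta$-complete ultrafilters on $V_\delta$, and:
\begin{enumerate}[label=\textup{(M\arabic*)}]
\item for each $\eta<\delta$, $D_i$ concentrates on non-empty words all of whose pieces have height greater than $\eta$;
\item $U_l$ concentrates on Magidor systems, and its seed has the form
\[(\delta,l,\langle D_i:i<l\rangle,\langle U_m:m<l\text{ limit}\rangle,t_l);\]
\item if $\cf l<\cf\beta$, then $U_l$ is derived from $j^\delta_{\cf l}$ using its seed.
\end{enumerate}
A \emph{Prikry system} of height $\delta\in\Delta$, where $\theta(\delta)=\omega$, is a tuple $x=(\delta,I,W,F)$. Here $I\in V_{\delta+\omega}$, $W$ is a $\delta$-complete ultrafilter on $I$, and $F$ maps non-empty finite sequences from $I$ to non-empty words in $V_\delta$. For each $p\in I^{<\omega}$, the image of $W$ under $\sigma\mapsto F(p\cat\sigma)$ must satisfy \textup{(M1)}. The length of $x$ is $\omega$, and we put $D_i=W$.

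A \emph{piece} is one of the following: an ordinal $\gamma<\kappa$, called a \emph{leaf}, of height $\gamma+1$; a pair $(x,b)$, where $x$ is a Magidor system and $b$ is less than its length; or a pair $(x,p)$, where $x$ is a Prikry system and $p\in I^{<\omega}$. The last two have the height of $x$, and their \emph{first stages} are $b$ and $|p|$.

A \emph{word} is a finite sequence of pieces of strictly increasing heights. Its height is that of its last piece, or $0$ if it is empty.
\end{defn}

A system of height $\delta$ lies in $V_{\delta+\omega}$. We fix a uniform way of coding two Magidor systems of height $\delta$ by one subset of $V_{\delta+1}$.

\begin{obs}\label{seed:obs}
Let $\delta\in\Delta\cup\{\kappa\}$. Suppose that $r$ satisfies the definition of a Magidor system of height $\delta$, except that its length has cofinality $\nu<\theta(\delta)$ \textup{(}and that $\delta$ may be $\kappa$\textup{)}. Then the ultrafilter derived from $j^\delta_\nu$ using $r$ concentrates on Magidor systems and has seed $r$.
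\end{obs}
\begin{proof}
By Observation \ref{coherence:obs}, $r$ is a Magidor system in $M^\delta_\nu$. The factor embedding sends the seed to $r$. It has $\delta$ in its range, so it fixes $\delta$, every element of $V_{\delta+1}$, and every subset of $V_{\delta+1}$ in its domain. Hence it fixes the seed.
\end{proof}

A system describes a process which produces one word at each stage. For a Magidor system of height $\delta$, a \emph{state} at stage $i$ is a pair $(i,\zeta)$ with $\zeta<\delta$, and an \emph{outcome} is a non-empty word in $V_\delta$. For a Prikry system, a state at stage $i$ is some $p\in I^i$, and an outcome is some $\sigma\in I$; the word it produces is $F(p\cat\sigma)$.

A \emph{guide} $A\in V$ for a system specifies, for each state $h$ at stage $i$, a set $A_h\in D_i$ of outcomes, and for each $o\in A_h$ a guide $A_{h,o}$ for the word produced. For a Magidor system it also specifies, for each limit $l$ below its length, a set $A_l\in U_l$ of Magidor systems of length $l$. A guide for a word consists of a guide for the system of each piece which is not a leaf. Guides play the part of conditions with empty stem.

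We next define, in $V[K]$ and by recursion on height, \emph{runs} $G$, their sets of leaves $\lv(G)$, and obedience to a guide. A sequence of runs is \emph{increasing} if the leaves of each lie below the leaves of all later ones.

\begin{defn}
The only run of a leaf $\gamma$ is $\gamma$ itself, with $\lv(\gamma)=\{\gamma\}$. A run of a word is an increasing sequence of runs of its pieces.

Let $P$ be a piece with first stage $b$, built on a system $x$ of length $\beta$. A run $G$ of $P$ has, for each $i\in[b,\beta)$, an outcome $o_i$ producing a word $w_i$, and a run $G_i$ of $w_i$. The $G_i$ must be increasing, and $\lv(G)=\bigcup_i\lv(G_i)$. In the Magidor case $G$ also has a Magidor system $y_l$ of length $l$ for each limit $l\in(b,\beta)$. Writing $y_\beta=x$, we require:
\begin{enumerate}[label=\textup{(R)}]
\item for each limit $l\in(b,\beta]$ and each guide $A$ for $y_l$, there is $i<l$ such that $G$ obeys $A$ on $[i,l)$.
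\end{enumerate}
Here the state $h$ of $G$ at stage $i$ is $(i,\sup_{b\le k<i}\hgt w_k)$ in the Magidor case, and $p\cat\langle o_k:b\le k<i\rangle$ if $P=(x,p)$. We say that $G$ \emph{obeys $A$ at stage $i$} if $o_i\in A_h$ and $G_i$ obeys $A_{h,o_i}$. It \emph{obeys $A$ on $[i,k)$} if it does so at each stage in $[i,k)$, and $y_m\in A_m$ for each limit $m\in(i,k]$ for which $A_m$ is defined. It \emph{obeys $A$} if it does so on $[b,\beta)$. A run of a word obeys a guide if all its components do.
\end{defn}

A run is \emph{above $\eta$} if all its leaves are $\ge\eta$; write $\Run_\eta(w)$ for the set of such runs of $w$. By (M1) and (R), the height of a word is the strict supremum of the leaves of any of its runs, and $\hgt y_l=\sup_{i<l}\hgt w_i$.

Each entry of a run has an \emph{address} in $\lambda^{<\omega}$, the sequence of positions and stages leading to it. The leaves are ordered lexicographically by address. We regard a run as an object, by listing its entries with their addresses. For a set $E$ of addresses, $G[E]$ is the set of leaves of $G$ with address in $E$.

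For $k<\beta$, a \emph{segment} on $[i,k)$ consists of data as above for the stages in $[i,k)$ and the limits in $(i,k]$, increasing and satisfying (R) at those limits. Write $G\res k$ for the segment of $G$ on $[b,k)$. Since (R) concerns only tails, segments and runs on adjacent intervals can be concatenated whenever the result is increasing.

We shall often view a segment as a run of a word. If $l$ is the largest limit in $(i,k]$, this word is
\[(y_l,i)\cat w_l\cat\cdots\cat w_{k-1},\]
where only the first term is present if $l=k$. If there is no such limit, it is $w_i\cat\cdots\cat w_{k-1}$. The finitely many data from $V$ used here, including the outcomes at the displayed stages, form the \emph{shape} of the segment. The segments of a given shape correspond exactly to the runs of this word, whose height is less than that of $x$.

A guide $B$ \emph{refines} $A$ if obedience to $B$ implies obedience to $A$, in every state and at every limit. For a Magidor system $y$ of smaller height and length, $A\res y$ is obtained by restricting $A$ to the states and limits of $y$ and intersecting the sets $A_h$ and $A_m$ with $V_{\hgt y}$.

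\begin{lemma}\label{guides:lemma}
Let $x$ be a system of height $\delta$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For each $\eta<\delta$ some guide can be obeyed at stage $i$ only if $G_i$ is above $\eta$.
\item Fewer than $\delta$ guides have a common refinement. In the Magidor case, each guide $A$ has a \emph{monotone} refinement, obedience to which in a state $(i,\zeta)$ implies obedience to $A$ in all states $(i,\zeta')$ with $\zeta'\le\zeta$.
\item Given guides $A^h$ for all states $h$, there is a guide $A$ such that any run which is in state $h$ at stage $i$, and obeys $A$ on $[i,k)$, obeys $A^h$ there.
\item In the Magidor case, if $A$ is a guide then $A\res y$ is a guide for $y$ for $U_l$-almost all $y$. Conversely, given guides $A^y$ for almost all $y$, some guide $A$ has $A\res y=A^y$ for almost all $y$.
\item Any initial segment of height less than $\delta$ for a piece built on $x$ can be continued to a run which obeys a given guide from then on. Every word has a run obeying a given guide.
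\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on height. For (1) and (2), use completeness to intersect the relevant sets, keep only outcomes whose words consist of sufficiently high pieces, and apply the inductive hypothesis to these pieces.

For (3) in the Prikry case, each state has only finitely many predecessors. In the Magidor case, let $A$ refine in state $(k,\zeta)$ all the $A^{(i,\zeta')}$ with $i\le k$ and $\zeta'\le\zeta$. Let $A_l$ consist of those $y$ which lie in $A_l^{(i,\zeta)}$ for all $i<l$ and $\zeta<\hgt y$. This diagonal intersection is in $U_l$ because the seed has height $\delta$.

For (4), let $j$ be the ultrapower embedding of $U_l$ and $r$ the seed. The ultrapower contains $V_{\delta+1}$. By (M2), its guides for $r$ are exactly the parts below $l$ of guides for $x$, and the part of $A$ below $l$ is $j(A)\res r$. Now apply \L o\'s's theorem.

For (5), we first extend a segment across an interval $[i,k)$ in obedience to a guide $B$. If $(i,k]$ has a largest limit $l$, choose a sufficiently high $y\in B_l$ for which $B\res y$ is a guide, and use the inductive hypothesis for $y$ to reach $l$. At each of the finitely many remaining stages, choose a sufficiently high outcome allowed by $B$, and an obedient run of its word above the leaves already chosen. In $V[K]$ the length of $x$ and the set of its guides are countable. So $\omega$ such extensions, obeying successively more of the guides, produce a run. For words, treat the pieces in order, using (1) and (2).
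\end{proof}

\subsection{Definable sets of runs}

The next lemma combines the Prikry property with the genericity of runs. Call a definable set $Y$ of objects \emph{$\eta$-small} if $\|Y\|$ is less than every element of $\Delta$ greater than $\eta$. Let $P$ be a piece other than a leaf. A guide $A$ \emph{reads} $Z\subseteq Y\times\Run_\eta(P)$ if, for each stage $i$ and for runs $G$ obeying $A$ from $i$ on, the truth of $(z,G)\in Z$ depends only on $(z,G\res i)$.

\begin{lemma}\label{reading:lemma}
Let $Y$ be $\eta$-small, let $w$ be a non-empty word whose pieces have height greater than $\eta$, and let $Z\subseteq Y\times\Run_\eta(w)$ be definable.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $w$ is a single piece other than a leaf, some guide reads $Z$.
\item $Y\times\Run_\eta(w)$ is $\hgt(w)$-small.
\item Some guide \emph{decides} $Z$: the runs $G$ obeying it are above $\eta$, and for these the truth of $(z,G)\in Z$ depends only on $z$.
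\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on height. It suffices to prove (1) and (2) for single pieces. Indeed, (1) at the first stage then gives (3), and for longer words we remove one piece at a time, using
\[Y\times\Run_\eta(u\cat P)=(Y\times\Run_\eta(u))\times\Run_{\hgt u}(P).\]
Leaves are trivial, so let $P$ have height $\delta\in\Delta$, first stage $b$ and length $\beta$. All runs and segments in this proof are above $\eta$, and all guides are taken to enforce this.

For a state $h$ at stage $i$, let $Y_h$ be the set of pairs $(z,L)$, where $z\in Y$ and $L$ is a segment on $[b,i)$ ending in state $h$. There are fewer than $\delta$ possible shapes for $L$. By the inductive hypothesis and the inaccessibility of $\delta$, we have $\|Y_h\|<\delta$.

\begin{claim}\label{bounded:claim}
Let $b\le k<\beta$ and let $R$ be a definable set of pairs $(z,G\res k)$. There is a guide such that, for each $i\in[b,k]$ and for runs obeying it on $[i,k)$, membership in $R$ depends only on $(z,G\res i)$.
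\end{claim}
\begin{claimproof}
We use induction on $k$, the case $k=b$ being trivial. Suppose $k=m+1$, and let $h$ be a state at stage $m$. For almost every outcome $o$, its word is high enough for (3) to apply with parameter set $Y_h$. We obtain a guide for the word, obedience to which reduces membership in $R$ to membership of $(z,G\res m)$ in a definable set $R_{h,o}\subseteq Y_h$. As $\|Y_h\|<\delta$, this set takes one value $R_h$ for almost all $o$. These choices specify a guide at stage $m$. Combine it with the guide given by the inductive hypothesis for $\bigcup_hR_h$.

Suppose $k>b$ is a limit. For $U_k$-almost every $y$, apply (1) to $(y,b)$ to get a guide $A^y$ reading the part of $R$ on which $y_k=y$. Let $h=(i,\zeta)$, with $i<k$ and $\zeta<\hgt y$. Let $R_{h,y}$ be the set of $(z,L)\in Y_h$ whose continuations to runs of $(y,b)$, obeying $A^y$ from $i$ on, give members of $R$. For each $h$, this set is constant as $y$ ranges over some member of $U_k$. Take a guide $A$ and a set $A_k\in U_k$, contained in the diagonal intersection of these members, such that $A\res y=A^y$ for all $y\in A_k$. This is possible by Lemma \ref{guides:lemma}(4), and $A$ is as required.
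\end{claimproof}

We now prove (1) by induction on an $\infty$-Borel code for $Z$. An atomic statement about $(z,G)$ depends only on $(z,G\res k)$ for some fixed $k<\beta$, so Claim \ref{bounded:claim} applies. A guide which reads a set reads its complement.

Suppose $Z=\bigcup_\iota Z_\iota$, and choose in $V$ guides $A^\iota$ reading the $Z_\iota$. Let $S_{h,\iota}$ be the set of $(z,L)\in Y_h$ whose continuations obeying $A^\iota$ lie in $Z_\iota$. For fixed $h$, fewer than $\delta$ indices suffice to list all the sets $S_{h,\iota}$. Let $B^h$ refine $A^\iota$ for these indices. Let $R_k$ be the union of all $S_{h,\iota}$ with $h$ at stage $k$. Finally, let $A$ diagonalise the $B^h$ as in Lemma \ref{guides:lemma}(3), and refine the guides given by Claim \ref{bounded:claim} for all the $R_k$. If $G$ obeys $A$ from $i$ on, then
\[(z,G)\in Z\iff(z,G\res k)\in R_k\text{ for some }k\ge i.\]
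The forward implication holds because $G$ obeys each $A^\iota$ from some stage on. For the converse, if $h$ is the state of $G$ at $k$, then $G$ obeys $B^h$ from $k$ on. The right-hand side depends only on $(z,G\res i)$, so $A$ reads $Z$.

For (2), note that $Z$ is determined by a guide reading it together with one definable subset of each $Y_h$. So there are at most $|V_{\delta+\omega}|$ such $Z$.
\end{proof}

\begin{cor}\label{nonew:cor}
Let $Y$ be $\eta$-small and let $G$ be a run of a word, above $\eta$. Every subset of $Y$ definable from $G$ is definable. In particular, every subset of $V_\lambda$ definable from a run belongs to $V$.
\end{cor}
\begin{proof}
Write the subset as $\{z:(z,G)\in Z\}$ with $Z$ definable, and use induction on the height of the word. The empty word is trivial, and a final leaf can be dropped. Otherwise the word is $u\cat P$, and some guide for $P$ reads $Z$ with parameter set $Y\times\Run_\eta(u)$. The last component of $G$ obeys this guide from some stage $k$ on. The subset is then definable from the part of $G$ before $k$, which is a run of a word of smaller height. For the last assertion, note that $V_\lambda$ is $0$-small.
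\end{proof}

In particular, the set of addresses of the leaves of any run belongs to $V$.

\section{Amalgamation}\label{amalgamation:section}

Two runs taken together may code any real of $V[K]$. We show that they can be replaced by runs which fit inside a single run, while keeping a prescribed overlap and a prescribed definable property of each.

\begin{defn}
A \emph{problem} consists, for $e=1,2$, of a word $w_e$, a definable set $Z_e$ of its runs, and a set $E_e\in V$ of addresses. Leaves with address in $E_e$ are \emph{marked}. A \emph{solution} is a pair $(G_1,G_2)\in Z_1\times Z_2$ with $G_1[E_1]=G_2[E_2]$.

An \emph{amalgam} consists of a word $w$, a guide $A$ for it, and definable functions $f_1,f_2$ on the runs of $w$ obeying $A$. For each such run $G$, we require that $(f_1(G),f_2(G))$ is a solution and that $\lv(f_e(G))\subseteq\lv(G)$. The amalgam \emph{lies in} an interval if all these sets $\lv(G)$ do.
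\end{defn}

\begin{thm}\label{amalgamation:thm}
If a problem has a solution all of whose leaves lie in $[\eta,\delta)$, then it has an amalgam lying in $[\eta,\delta)$.
\end{thm}

We first describe how to cut a run at an arbitrary ordinal. To \emph{unfold} a piece of a word along a run $G$ is to replace it by the word of an initial segment of its run, followed by the piece on the same system which starts where that segment ends. Every run of the new word is naturally a run of the old one, with the same leaves, and $G$ arises in this way. The translation of addresses is a map in $V$, so marks carry over.

\begin{lemma}\label{cut:lemma}
Let $Z$ be a definable set of runs of $w$, let $G\in Z$, and let $\zeta<\kappa$. Finitely many unfoldings along $G$ give a word $w^-\cat w^+$ with $\hgt w^-\le\zeta$, for which there are definable sets $Z^-\subseteq\Run_0(w^-)$ and $Z^+\subseteq\Run_\zeta(w^+)$ with
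\[G\in Z^-\times Z^+\subseteq Z.\]
\end{lemma}
\begin{proof}
At most one piece has leaves both $<\zeta$ and $\ge\zeta$ in $G$. Unfold it at a stage from which on its run is above $\zeta$. If there is still such a piece, its height is smaller, so the process stops. Write the resulting run as $G^-\cat G^+$. By Lemma \ref{reading:lemma}(2) and Corollary \ref{nonew:cor}, the set $Z^-=\{L:L\cat G^+\in Z\}$ is definable. Let $Z^+$ consist of the $T\in\Run_\zeta(w^+)$ with $L\cat T\in Z$ for all $L\in Z^-$.
\end{proof}

Applied to both halves of a solution, this \emph{cuts} a problem at $\zeta$ into a lower and an upper problem, each of which has a solution.

\begin{proof}[Proof of Theorem \ref{amalgamation:thm}]
We use induction on $\delta$, and may assume $\delta=\hgt w_1\ge\hgt w_2$. The case $\delta=0$ is trivial. If $\hgt w_2<\delta$, append the last piece of $w_1$ to $w_2$, with no new marks and no new constraints. The new problem has a solution in $[\eta,\delta)$ by Lemma \ref{guides:lemma}, and an amalgam for it gives one for the old problem. So we may assume that both words have height $\delta$.

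If $\delta=\gamma+1$, both words end in the leaf $\gamma$, which is marked in both or in neither. Delete it, apply the inductive hypothesis, and append it to the amalgam.

Otherwise $\delta\in\Delta$ and $w_e=u_e\cat P_e$, where $P_e$ is built on a system $x_e$ of height $\delta$ and length $\beta_e$. Let $A_e$ be a guide for $x_e$ which reads $Z_e$, with parameter set $\Run_0(u_e)$. Let $\mathcal G$ consist of the ordinals below $\delta$ and the guides for $x_1$ and $x_2$, and put
\[I=\{\sigma\in\mathcal P_\delta(\mathcal G):A_1,A_2\in\sigma\}.\]
Since $\mathcal G\in V_{\delta+\omega}$, there is a fine $\delta$-complete ultrafilter $W$ on $I$. For $\sigma\in I$ put $\delta_\sigma=\sup(\sigma\cap\delta)$.

\begin{case} $\theta(\delta)=\omega$. \end{case}

We cut the problem into $\omega$ bounded problems, letting a Prikry system choose the cuts. Fix in $V$ increasing cofinal sequences $\langle k^e_n:n<\omega\rangle$ in $\beta_e$. For $p\in I^{<\omega}$ we define $\zeta_p<\delta$ and a solvable problem $\Pi_p$. Its words end in pieces built on $x_1$ and $x_2$, and its two sets contain only runs above $\zeta_p$. Let $\Pi_\emptyset$ be the given problem, restricted to runs above $\zeta_\emptyset=\eta$.

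Let $q=p\cat\sigma$, and take a solution $(G_1,G_2)$ of $\Pi_p$. The last component of $G_e$ obeys all guides for $x_e$ in $\sigma$ from some stage on. Fix such a stage, later than its first, and shrink the $e$th set of the problem to the runs which obey these guides from that stage on. Choose $\zeta_q\in(\zeta_p,\delta)$ so large that:
\begin{enumerate}[(i)]
\item in each word of $\Pi_p$, all pieces but the last have height at most $\zeta_q$;
\item in the last component of $G_e$, all leaves from stages before $k^e_{|q|}$ are less than $\zeta_q$;
\item $G_1$ has a leaf in $[\delta_\sigma,\zeta_q)$.
\end{enumerate}
Cut at $\zeta_q$. Let $\Pi_q$ be the upper problem. By the inductive hypothesis, the lower problem has an amalgam lying in $[\zeta_p,\zeta_q)$; choose one, with word $v_q$. The solution was needed only to see that suitable stages, words and definable sets exist, so the recursion can be carried out in $V$.

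Fix $p$. By completeness, the length of $v_{p\cat\sigma}$ is constant modulo $W$. Each of its pieces is either constant modulo $W$, together with its guide, or has height tending to $\delta$ modulo $W$. By (iii) the last piece is of the second kind. So for $\sigma$ in some $C_p\in W$ we have
\[v_{p\cat\sigma}=v_p^-\cat v^+_{p\cat\sigma},\]
where $v^-_p$ and its guide do not depend on $\sigma$, and the words $v^+_{p\cat\sigma}$ are as in (M1). For $q=p\cat\sigma$ put $F(q)=v_q^+\cat v_q^-$ if $\sigma\in C_p$. This is a word, because the pieces of $v_q^-$ have height greater than $\zeta_q$. If $\sigma\notin C_p$, put $F(q)=\langle\delta_\sigma\rangle$. Then $x=(\delta,I,W,F)$ is a Prikry system.

The word of our amalgam is $v_\emptyset^-\cat(x,\emptyset)$. Its guide allows the outcomes in $C_p$ in state $p$, and imposes the guides of the chosen amalgams. An obedient run $G$ lies in $[\eta,\delta)$. It provides outcomes $\sigma_0,\sigma_1,\dots$ and, for each $q_n=\langle\sigma_0,\dots,\sigma_n\rangle$, an obedient run of $v_{q_n}$. This in turn provides a solution $(L_1^n,L_2^n)$ of the $n$th lower problem.

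Following $L^0_e,\dots,L^n_e$ by any member of the $e$th set of $\Pi_{q_n}$ gives a run $G_e^n\in Z_e$. By (i) and (ii), the run of $u_e$ and each initial segment of the run of $P_e$ are eventually independent of $n$ and of the members used. Let $f_e(G)$ be the limit. For each $m$, the runs $G^n_e$ with $n\ge m$ obey the guides for $x_e$ in $\sigma_m$ from one fixed stage on, so $f_e(G)$ does too. By fineness and (R) for $G$, every guide belongs to some $\sigma_m$. Hence $f_e(G)$ satisfies (R) at $\beta_e$, and is a run of $w_e$.

Since $A_e\in\sigma_0$, for large $n$ the runs $f_e(G)$ and $G_e^n$ agree up to a stage from which both obey $A_e$. Thus $f_e(G)\in Z_e$. Its leaves and marked leaves are those of the $L^n_e$, so we have an amalgam.\hfill$\dashv_{\text{Case 1}}$

\begin{case} $\theta=\theta(\delta)$ is uncountable. \end{case}

Now $x_1$ and $x_2$ are Magidor systems and $\cf\beta_e=\theta$. We cut along a club, amalgamate between successive cuts by induction, and use (M3) to share the limit points. Let $(G_1,G_2)$ be the given solution. Say that a segment on $[i,k)$ \emph{$\zeta$-obeys} $B$ if it is above $\zeta$ and obeys $B$ whichever $(i,\zeta')$ with $\zeta'\le\zeta$ is taken as its initial state.

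\medskip\noindent\emph{Step 1: the cuts.} We find in $V$ continuous increasing cofinal sequences $\langle k^e_\xi:\xi<\theta\rangle$ in $\beta_e$, beginning after the first stage of $P_e$, such that:
\begin{enumerate}[(a)]
\item the last component of $G_e$ obeys $A_e$ from $k^e_0$ on;
\item the marked leaves of $G_1$ before stage $k^1_\xi$ are those of $G_2$ before stage $k^2_\xi$, where we include the leaves from $u_1$ and $u_2$;
\item for all $\xi<\theta$, $\zeta<\delta$ and guides $B_e$ for $x_e$, there are segments $S_e$ on $[k^e_\xi,k^e_{\xi+1})$ which $\zeta$-obey $B_e$ and have the same marked leaves.
\end{enumerate}
Start with any continuous cofinal sequences. The order type of the marked leaves of $G_e$ before $k^e_\xi$ is a continuous non-decreasing function of $\xi$, and this function is in $V$ by Corollary \ref{nonew:cor}. The two functions have the same supremum. Both attain it if the marked leaves are bounded in $\delta$, and otherwise neither does. So they agree on a club, and passing to that club gives (b).

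For fixed $\zeta,B_1,B_2$, the segments of $G_1$ and $G_2$ witness (c) for all large $\xi$; apply (R) to monotone refinements of $B_1$ and $B_2$. If (c) failed for unboundedly many $\xi$, we could choose a counterexample for each of them in $V$ and combine these into one triple $\zeta,B_1,B_2$, since $\theta<\delta$. This would be a contradiction. So discarding an initial segment gives (a) and (c). Fix $\eta^*\in[\eta,\delta)$ greater than all leaves of both $G_e$ before $k^e_0$.

\medskip\noindent\emph{Step 2: the new system.} Let $\xi<\theta$ and $\sigma\in I$. Apply (c) to $\delta_\sigma$ and to common refinements of the guides in $\sigma$. Consider the segments of the resulting two shapes which $\delta_\sigma$-obey these refinements. They form a solvable problem of height less than $\delta$. Choose an amalgam $a_{\xi,\sigma}$ for it, above $\delta_\sigma$ and of height less than $\delta$. We regard the values of its functions as segments.

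There are at most $\delta$ such amalgams. Indeed, once the word, guide and shapes are given, a function $f$ is determined by the definable sets $\{G:v\in f(G)\}$, and Lemma \ref{reading:lemma}(2) leaves fewer than $\delta$ possibilities. So we can append a distinct leaf below $\delta$ to the word of each amalgam $a$, obtaining a word $\hat a$ which determines $a$. Let $D_\xi$ be the image of $W$ under $\sigma\mapsto\hat a_{\xi,\sigma}$. It satisfies (M1).

We define $U_\xi$ by recursion on limit $\xi<\theta$. Put $\nu=\cf\xi=\cf k^e_\xi<\theta$. Let $U^e_\xi$ denote the ultrafilter of $x_e$ at the limit $k^e_\xi$, and let $r^e_\xi$ be its seed. By (M3), $U^1_\xi$ and $U^2_\xi$ are derived from the \emph{same} embedding $j^\delta_\nu$, using $r^1_\xi$ and $r^2_\xi$. Let $U_\xi$ be derived from $j^\delta_\nu$ using
\[r_\xi=(\delta,\xi,\langle D_{\xi'}:\xi'<\xi\rangle,\langle U_{\xi'}:\xi'<\xi\text{ limit}\rangle,t),\qquad t\text{ coding }(r^1_\xi,r^2_\xi).\]
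By Observation \ref{seed:obs}, the $D_\xi$ and $U_\xi$ form a Magidor system $x$ of height $\delta$ and length $\theta$, with empty tag. For $U_\xi$-almost all $y$, the tag of $y$ codes Magidor systems $y^1,y^2$ of height $\hgt y$ and lengths $k^1_\xi,k^2_\xi$. The map $y\mapsto y^e$ represents $r^e_\xi$ and sends $U_\xi$ to $U^e_\xi$.

\medskip\noindent\emph{Step 3: decoding a run.} Let $G$ be a run of $(x,0)$, or of $(y,0)$ for some $y$ of smaller length. Call it \emph{proper} if its word at each stage $\xi$ is some $\hat a_{\xi,\sigma}$, its run there obeys the guide of that amalgam, and its systems $y_\xi$ have tags as just described. At each stage the amalgam then yields a segment on $[k^e_\xi,k^e_{\xi+1})$. Let $T_e(G)$ be the concatenation of these segments, with $y_\xi^e$ placed at $k^e_\xi$ for limit $\xi$. It is increasing and its leaves are among those of $G$. Moreover $T_1(G)$ and $T_2(G)$ have the same marked leaves. We must arrange (R) at the limits of the sequence of cuts.

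For a guide $B$ for $x_e$, define a guide $B^*$ for $x$ as follows. In state $(\xi,\zeta)$ it allows the words $\hat a_{\xi,\sigma}$ with $B\in\sigma$ and $\delta_\sigma\ge\max(\zeta,\eta^*)$, and imposes their guides. These words form a set in $D_\xi$ by fineness. At a limit $\xi$ it allows the $y$ with $y^e\in B_{k^e_\xi}$. Since the leaves of $T_e(G)$ before $k^e_\xi$ are among those of $G$ before $\xi$, we have the following for proper $G$:
\[\text{if $G$ obeys $B^*$ from $\xi$ on, then $T_e(G)$ obeys $B$ from $k^e_\xi$ on.}\tag{$\dagger$}\]
This remains true if $T_e(G)$ is preceded by a segment with leaves below $\eta^*$.

Let $\xi<\theta$ be a limit. Call $y$ \emph{sound} if, for $e=1,2$ and each proper run $G$ of $(y,0)$, $T_e(G)$ obeys every guide for $y^e$ from some stage on. Then $U_\xi$-almost every $y$ is sound. Otherwise, for one $e$ and almost all $y$, choose a guide $B^y$ for $y^e$ witnessing failure. As in Lemma \ref{guides:lemma}(4), the map $y\mapsto B^y$ represents the part below $k^e_\xi$ of a guide $B$ for $x_e$, and $B\res y^e=B^y$ for almost all $y$. Take such a $y$ for which $B^*\res y$ is a guide for $y$. Every proper run $G$ of $(y,0)$ eventually obeys $B^*\res y$. By $(\dagger)$, $T_e(G)$ eventually obeys $B^y$, a contradiction.

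Let $A$ be a guide for $x$ which refines $A_1^*$ and $A_2^*$, enforces properness, and allows only sound systems at limits. Suppose that a run $G$ of $(x,0)$ obeys $A$. Then $T_e(G)$ satisfies (R) at $k^e_\xi$ for limit $\xi$ by soundness, and at $\beta_e$ by $(\dagger)$. Every other limit belongs to one of its constituent segments. So $T_e(G)$ is a run of $(x_e,k^e_0)$. It is above $\eta^*$, and obeys $A_e$ when appended to any segment with leaves below $\eta^*$.

Finally, consider the parts of $G_1$ and $G_2$ before $k^1_0$ and $k^2_0$. Let $Z^-_e$ consist of the initial parts of the same shape all of whose continuations obeying $A_e$ from $k^e_0$ on lie in $Z_e$. By (a) and (b), this problem has a solution in $[\eta,\eta^*)$. Take an amalgam for it in that interval, with word $v$. Appending $(x,0)$ to $v$, $A$ to its guide, and $T_e$ to its functions gives the required amalgam.\hfill$\dashv_{\text{Case 2}}$
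\end{proof}

\section{Consistency results}\label{consistency:section}
\subsection{The model}

For sets of ordinals $t\subseteq s$, call $t$ a \emph{plain} subset of $s$ if the set of positions which $t$ occupies in the increasing enumeration of $s$ belongs to $V$. By Corollary \ref{nonew:cor}, the plain subsets of $\lv(G)$ are the sets $G[E]$ with $E\in V$, and these are exactly the subsets of $\lv(G)$ definable from $G$.

Let $\mathbb S$ consist of the plain subsets of the sets $\lv(G)$, for $G$ a run of a word. Put $s\le t$ if $t$ is a plain subset of $s$. This is a definable partial order. Let $X\subseteq\mathbb S$ be generic over $V[K]$, and let $N$ be the class of sets hereditarily definable in $V[K][X]$ from parameters in $V\cup X\cup\{X\}$. As usual, $N$ is an inner model of \s{ZF} containing $V$. Since $X$ is a filter, each member of $N$ is definable from $X$, one $s\in X$, and one $v\in V$.

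\begin{lemma}\label{decide:lemma}
For every formula $\varphi$ and $v\in V$, each $s\in\mathbb S$ decides $\varphi(\check s,\check v,\dot X)$.
\end{lemma}
\begin{proof}
Otherwise there are runs $G_e$ of words $w_e$, and sets $E_e\in V$, such that $G_1[E_1]=G_2[E_2]=s$, while $\lv(G_1)$ forces the statement and $\lv(G_2)$ forces its negation. Let $Z_1$ be the set of runs $G$ of $w_1$ with $\lv(G)\Vdash\varphi(G[E_1],v,\dot X)$. Define $Z_2$ in the same way from $w_2$, $E_2$ and $\lnot\varphi$. These sets are definable, so we have a solvable problem. Take an amalgam by Theorem \ref{amalgamation:thm}, and a run $G$ obeying its guide. Each $f_e(G)$ is definable from $G$, so $\lv(G)\le\lv(f_e(G))$. Thus $\lv(G)$ forces both $\varphi$ and $\lnot\varphi$ to hold of the set $f_1(G)[E_1]=f_2(G)[E_2]$, which is absurd.
\end{proof}

\begin{cor}\label{samerank:cor}
$V^N_{\lambda+1}=V_{\lambda+1}$.
\end{cor}
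\begin{proof}
Suppose that $a\subseteq V_\lambda$ is defined from $X$, $s\in X$ and a member of $V$. By Lemma \ref{decide:lemma}, $s$ decides which sets belong to $a$. So $a$ is definable in $V[K]$ from $s$, and hence from a run. By Corollary \ref{nonew:cor}, $a\in V$. Now use induction on rank.
\end{proof}

\subsection{Homogeneous sets}

We still need runs whose subsets are again runs of the same piece. We get them by deriving the measures at all limits of a given cofinality from a single embedding.

\begin{lemma}\label{hereditary:lemma}
Let $\alpha<\lambda$ be a limit ordinal. There are Magidor systems $x$, of heights unbounded in $\kappa$, with the following property. Each guide $B$ for $x$ has a refinement $B'$ such that, for every run $G$ of $(x,0)$ obeying $B'$, the set $\lv(G)$ has type $\alpha$ and each of its plain subsets of type $\alpha$ is $\lv(G')$ for some run $G'$ of $(x,0)$ obeying $B$.
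\end{lemma}
\begin{proof}
Let $y$ be a Magidor system of length $\beta$, with ultrafilters $D_i$ and $U_l$. Let $a:\gamma\to\beta$ be an increasing cofinal map in $V$, and write $\bar a(l)=\sup a\im l$ for limit $l<\gamma$. By recursion on $\gamma$, define a tuple $y^a$ with the height of $y$, length $\gamma$ and empty tag. Its ultrafilter at stage $i$ is $D_{a(i)}$. Its ultrafilter at a limit $l$ is the image of $U_{\bar a(l)}$ under $y'\mapsto(y')^{a\res l}$.

Fix a normal measure $D$ on $\kappa$, viewed as an ultrafilter on words with one leaf. For limit $\beta<\lambda$, define recursively
\[r_\beta=(\kappa,\beta,\langle D:i<\beta\rangle,\langle U_l:l<\beta\text{ limit}\rangle,\emptyset),\]
where $U_l$ is derived from $j^\kappa_{\cf l}$ using $r_l$. By Observations \ref{coherence:obs} and \ref{seed:obs}, $r_\beta$ is a Magidor system in $M^\kappa_{\cf\beta}$.

\begin{claim}
$(r_\beta)^a=r_\gamma$ for every increasing cofinal $a:\gamma\to\beta$.
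\end{claim}
\begin{claimproof}
We use induction on $\gamma$. Let $l<\gamma$ be a limit and $j=j^\kappa_{\cf l}$. As $\cf\bar a(l)=\cf l$, the ultrafilter $U_{\bar a(l)}$ is derived from $j$ using $r_{\bar a(l)}$. The map $a$ is fixed by $j$, and the operation on $r_{\bar a(l)}$ is computed correctly in the target of $j$. So the image ultrafilter is derived from $j$ using $(r_{\bar a(l)})^{a\res l}=r_l$. It is therefore $U_l$.
\end{claimproof}

By the elementarity of $j^\kappa_{\cf\alpha}$, there are Magidor systems $x$ of length $\alpha$, with heights unbounded in $\kappa$, whose $D_i$ concentrate on words with one leaf and which satisfy $x^a=x$ for all increasing $a:\alpha\to\alpha$ in $V$. Fix such an $x$.

For $y$ and $a$ as above and a run $G$ of $(y,0)$, let $G^a$ have the word and run $w_{a(i)},G_{a(i)}$ at stage $i$, and the tuple $(y_{\bar a(l)})^{a\res l}$ at each limit $l$. If $y^a$ is a Magidor system, each guide $C$ for it pulls back to a guide $C^a$ for $y$. In state $(a(i),\zeta)$, this guide imposes what a monotone refinement of $C$ imposes in state $(i,\zeta)$. At $\bar a(l)$ it allows the $y'$ with $(y')^{a\res l}\in C_l$. Elsewhere it is arbitrary. Then
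\[\text{if $G$ obeys $C^a$ from $a(i)$ on, then $G^a$ obeys $C$ from $i$ on.}\tag{$\ddagger$}\]

Given $B$, let $B'$ allow only words with one leaf, and refine $B$ and all the $B^a$ for increasing $a:\alpha\to\alpha$ in $V$. There are only $2^{|\alpha|}<\hgt x$ of these. Let $G$ obey $B'$. By $(\ddagger)$, each $G^a$ obeys $B$. In particular, its entries at limits are Magidor systems. Applying $(\ddagger)$ to $y_{\bar a(l)}$ and $a\res l$ gives (R) for $G^a$ at each limit $l<\alpha$, and applying it to $x$ gives (R) at $\alpha$. So $G^a$ is a run of $(x,0)$. Every plain subset of $\lv(G)$ of type $\alpha$ is some $\lv(G^a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:thm}]
By Corollary \ref{samerank:cor} and Observation \ref{reduction:obs}, it remains to find in $N$ a homogeneous set of type $\alpha$ for a colouring $c:[\kappa]^\alpha\to\rho$, where $\alpha<\lambda$ is a limit and $\rho<\kappa$. Fix $s\in X$, $v\in V$ and a formula $\varphi$ such that
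\[c(H)=\iota\iff V[K][X]\models\varphi(H,\iota,s,v,X).\]
We use a density argument below $s$. Every extension of $s$ is extended by some $\lv(G_0)$, where $G_0$ is a run of a word $u$. Write $s=G_0[E]$ with $E\in V$. Take $x$ as in Lemma \ref{hereditary:lemma}, of height greater than $\rho$ and $\hgt u$. For $\iota<\rho$, let $Z_\iota$ be the set of runs $L\cat G$ of $u\cat(x,0)$ such that
\[\lv(L\cat G)\Vdash\varphi(\lv(G),\iota,L[E],v,\dot X).\]
By Lemmas \ref{reading:lemma}(3) and \ref{guides:lemma}(2), one guide $B$ for $x$ decides all the $Z_\iota$, with parameter set $\Run_0(u)$. Let $G$ obey the corresponding $B'$. Put $H=\lv(G)$ and $t=\lv(G_0\cat G)$, so that $t\le\lv(G_0)$. By genericity we may assume $t\in X$. Then $H\in N$.

Let $\iota=c(H)$. Both $H$ and $s$ are plain subsets of $t$, so by Lemma \ref{decide:lemma} we have $t\Vdash\varphi(H,\iota,s,v,\dot X)$. That is, $G_0\cat G\in Z_\iota$. Now let $H'\in N$ be a subset of $H$ of type $\alpha$. It is plain by Corollary \ref{samerank:cor}, so $H'=\lv(G')$ for a run $G'$ obeying $B$. Since $B$ decides $Z_\iota$, we have $G_0\cat G'\in Z_\iota$. But $t\le\lv(G_0\cat G')$, and therefore $c(H')=\iota$.
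\end{proof}

\subsection{Linear orders}

We finish by returning to the setting of \cite{gs}. Write $\tau^*$ for the reverse of $\tau$, and $\sigma\tau$ for the sum of $\tau$-many copies of $\sigma$. An order is \emph{scattered} if it has no densely ordered suborder. We use two theorems of \s{ZF}.

\begin{fact}\label{orders:fact}
Let $\tau$ be a well-orderable scattered order type.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item \textup{\cite[\S3]{gs}} If $\omega\omega^*$ or $\omega^*\omega$ embeds in $\tau$, then $L\rightarrow(\tau)^\tau$ fails for every linear order $L$ whose underlying set injects into the power set of an ordinal.
\item \textup{\cite[\S2]{gsw}} If neither embeds in $\tau$, then $\tau$ is a finite sum of ordinals and reverse ordinals.
\end{enumerate}
\end{fact}

\begin{cor}
In $N$, the following are equivalent for each scattered order type $\tau$ of cardinality less than $\lambda$:
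\begin{enumerate}[label=\textup{(\arabic*)}]
\item neither $\omega\omega^*$ nor $\omega^*\omega$ embeds in $\tau$;
\item $L\rightarrow(\tau)^\tau$ for some linear order $L$ on a well-orderable set;
\item $L\rightarrow(\tau)^\tau$ for some linear order $L$ whose underlying set injects into the power set of an ordinal.
\end{enumerate}
\end{cor}
\begin{proof}
Clearly (2) implies (3), and (3) implies (1) by Fact \ref{orders:fact}. Assume (1). Then $\tau$ embeds in a finite sum $L=L_0+\dots+L_n$, where each $L_m$ is $\kappa$ in its usual or its reverse order. A copy of $\tau$ meets each $L_m$ in a subset of $\kappa$ of some ordinal type $\alpha_m<\lambda$. Take the lexicographically least sequence $(\alpha_0,\dots,\alpha_n)$ which occurs. If a copy has this sequence, so do all its subcopies.

Put $\alpha=\alpha_0+\dots+\alpha_n$. Any $H\in[\kappa]^\alpha$ gives a copy $C_H$ of $\tau$: cut $H$ into consecutive blocks of types $\alpha_m$, and place the $m$th block in $L_m$. Each subcopy of $C_H$ is $C_{H'}$ for some $H'\in[H]^\alpha$. So $\kappa\rightarrow(\alpha)^\alpha$ gives $L\rightarrow(\tau)^\tau$.
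\end{proof}

Two questions are left open. Is it consistent with \s{ZF} that for every ordinal $\alpha$ there is an ordinal $\kappa$ with $\kappa\rightarrow(\alpha)^\alpha$? And can the model in Theorem \ref{main:thm} be made to satisfy Dependent Choice?

\end{document}
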